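\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\uuu}{\mathcal{U}}
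\numberwithin{equation}{section}

\title{A normal Poisson threefold without deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a normal affine Poisson variety of dimension three in characteristic zero, with a single singular point, which has no deformation quantization. Its Poisson structure has generic rank two, and the obstruction appears modulo $\hbar^3$, the lowest order at which an obstruction can occur. The variety is obtained by contracting a curve in a smooth threefold which is glued from two charts carrying Moyal products. We exhibit a function on this threefold which cannot be lifted, however the glueing is corrected. The obstruction persists on \'etale neighbourhoods of the singular point and on products with affine spaces. As an application, we obtain a normal projective Poisson threefold $\bar{X}$ whose bracket does not come from any second order abelian deformation of $\Qch(\bar{X})$.
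\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be an algebraically closed field of characteristic zero. A deformation quantization of a Poisson algebra $A$ is a flat associative deformation of $A$ over $k[[\hbar]]$ whose commutator is $\hbar\{-,-\}$ to first order. By Kontsevich's formality theorem \cite{kontsevich} and its algebraic versions \cite{kontsevich1}, \cite{yekutieli}, \cite{vandenbergh}, every smooth affine Poisson variety has a deformation quantization. At the other extreme, Mathieu found finite dimensional, non-reduced Poisson algebras which have none \cite{mathieu}.

This leaves the existence problem for singular varieties, and first of all for normal ones. On a normal variety both the functions and the bracket are determined by the smooth locus, so one may hope that a quantization is inherited from the smooth locus as well. In this paper we show that this fails already for an isolated singularity of dimension three, where the symplectic leaves have the least possible positive dimension.

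\subsection{The main theorem}
By a \emph{second order quantization} we mean a quantization over $k[\hbar]/(\hbar^3)$ (Definition \ref{defquant}). We impose no further conditions. In particular, the product need not be bidifferential, and its first order term may have a symmetric part which deforms the underlying variety.

\begin{theorem}\label{thmmain}
There is a normal integral affine Poisson variety $X$ of dimension three, smooth away from one point $o$, such that $\ooo(X)$ has no second order quantization.

More generally, let $r \geq 0$ and endow $\A^r$ with the zero bracket. If $X'$ is affine and \'etale over $X \times \A^r$, and its image meets $\{o\} \times \A^r$, then $\ooo(X')$ has no second order quantization.
\end{theorem}

Thus, in every dimension at least three, there is a normal affine variety with a Poisson structure of generic rank two which cannot be quantized. The order is optimal, since $fg + \frac{\hbar}{2}\{f,g\}$ is always associative modulo $\hbar^2$.

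\subsection{The construction}
The variety $X$ has a small resolution $Y$, which is a bundle of affine planes over a plane curve $C$. It is covered by two affine charts. On each chart the bracket has the form $\theta \wedge \partial_z$, where $\theta$ is the Euler field of the cone over $C$ and $z$ is a further variable. The charts are glued by a shear $z \longmapsto z + \varphi$, for a \v{C}ech cocycle $\varphi$ on the punctured cone.

Each chart carries a Moyal product, and the two products are related by the operator
$$1 - \frac{\hbar^2}{24}\,\theta^2(\varphi)\,\partial_z^3 .$$
The existence of a global function $f = az^3 + \cdots$ is governed by the cohomology class of $a\varphi$, whereas the obstruction to lifting it is the class of $a\,\theta^2(\varphi)$. When $\varphi$ is far enough from being homogeneous, the first class can vanish while the second does not.

This shows that one particular quantization of $Y$ does not descend to $X$. To exclude all quantizations of $X$, we prove in \S \ref{parcharts} that each of them is described by the same two charts, with the glueing corrected by two vector fields (Proposition \ref{propglue}). After constructing $X$ in \S \ref{parthreefold}, we show in \S \ref{parobs} that such corrections act on $f$ too deep in a suitable filtration to cancel the obstruction.

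\subsection{Twisted and abelian deformations}
For a variety which is not affine, one should allow deformations of the structure sheaf as a twisted presheaf. Equivalently, one deforms the abelian category of quasi-coherent sheaves \cite{lowenvandenbergh}, \cite{lowen}, \cite{DLL}. In \S \ref{partwisted} we embed $X$ in a normal projective Poisson threefold $\bar{X}$, and we deduce that no first order abelian deformation of $\Qch(\bar{X})$ with the given bracket extends to second order (Corollary \ref{corab}).

\subsection{Broader context}
Quantizations are known to exist for several classes of singular varieties. Filip constructs them for affine toric varieties \cite{filip}. Pridham constructs them, in a derived setting, whenever the cotangent complex is perfect, which covers local complete intersections \cite{pridham}. Theorem \ref{thmmain} shows that these hypotheses cannot be replaced by normality, even together with isolated singularities and a bracket of rank two. We are not aware of a published normal counterexample. Our threefold is not Cohen-Macaulay (Remarks \ref{remfinal}), and we make no claim about Cohen-Macaulay varieties or about normal surfaces.

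Several ingredients of the proof are classical. The failure of the Moyal product to be invariant under non-linear canonical transformations goes back to Groenewold \cite{groenewold}, and the associated cohomology class was studied by Vey \cite{vey}. The study of deformations of an isolated singularity through its punctured neighbourhood is due to Schlessinger \cite{schlessinger}. In the commutative theory, it is well known that a deformation of a resolution may fail to descend when $H^1(\ooo) \neq 0$, see Wahl \cite{wahl}. What is needed here is an example in which this failure is forced by the Poisson bracket alone.

\section{Second order quantizations on two charts}\label{parcharts}

In this section we consider an affine Poisson scheme with a small resolution covered by two affine charts, each carrying a Moyal product. After comparing the two products in \S \ref{parmoyal}, we describe an arbitrary second order quantization in terms of these charts in \S \ref{parglue}. Throughout, we write $M[\hbar] = M \otimes_k k[\hbar]/(\hbar^3)$ for a vector space $M$.

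\subsection{Second order quantizations}

\begin{definition}\label{defquant}
A \emph{second order quantization} of a Poisson algebra $A$ is a flat associative unital $k[\hbar]/(\hbar^3)$-algebra $\bar{A}$ with an isomorphism $\bar{A}/\hbar\bar{A} \cong A$, such that
$$\bar{f}\bar{g} - \bar{g}\bar{f} \equiv \hbar\{f,g\} \pmod{\hbar^2}$$
for all lifts $\bar{f}, \bar{g} \in \bar{A}$ of elements $f, g \in A$.
\end{definition}

We use two standard facts. First, quantizations can be localized. If $\bar{h}$ lifts $h \in A$, the commutator with $\bar{h}$ is nilpotent, so the powers of $\bar{h}$ form an Ore set. The localization is a second order quantization $\bar{A}(V)$ of $A_h$, which only depends on the principal open subset $V = \Spec(A_h)$. These algebras form a presheaf (see \cite[\S 2]{kapranov}).

Second, by the Hochschild-Kostant-Rosenberg theorem \cite{HKR}, every Hochschild $2$-cocycle of a smooth commutative $k$-algebra is the sum of an antisymmetric biderivation and a coboundary. Since coboundaries are symmetric, a symmetric $2$-cocycle is a coboundary.

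\subsection{Moyal products and shears}\label{parmoyal}
Let $\theta$ and $\partial$ be commuting derivations of a commutative algebra. They define the Poisson bracket
\begin{equation}\label{eqbracket}
\{f,g\} = \theta(f)\partial(g) - \partial(f)\theta(g),
\end{equation}
which we denote by $\theta \wedge \partial$. A second order quantization is given by the Moyal product $fg + \frac{\hbar}{2}\{f,g\} + \hbar^2 M_{\theta}(f,g)$, where
$$M_{\theta}(f,g) = \frac{1}{8}\bigl(\theta^2(f)\,\partial^2(g) - 2\,\theta\partial(f)\,\theta\partial(g) + \partial^2(f)\,\theta^2(g)\bigr).$$
Note that $M_{\theta}$ is symmetric.

\begin{lemma}\label{lemshear}
Let $\theta_0$ and $\partial$ be commuting derivations, and let $\varphi$ satisfy $\partial(\varphi) = 0$. Put
\begin{equation}\label{eqD}
\theta_1 = \theta_0 - \theta_0(\varphi)\,\partial, \qquad D = -\frac{1}{24}\,\theta_0^2(\varphi)\,\partial^3.
\end{equation}
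Then $\theta_1$ commutes with $\partial$, we have $\theta_1 \wedge \partial = \theta_0 \wedge \partial$, and
$$M_{\theta_1}(f,g) - M_{\theta_0}(f,g) = D(fg) - fD(g) - D(f)g.$$
\end{lemma}

\begin{proof}
Put $\psi = \theta_0(\varphi)$. We have $\partial(\psi) = 0$, and the first two statements follow. Further,
$$\theta_1^2 = \theta_0^2 - 2\psi\,\theta_0\partial + \psi^2\partial^2 - \theta_0(\psi)\,\partial, \qquad \theta_1\partial = \theta_0\partial - \psi\,\partial^2.$$
When we substitute these in $M_{\theta_1}$, the multiples of $\psi$ and of $\psi^2$ cancel, and we find
$$M_{\theta_1}(f,g) - M_{\theta_0}(f,g) = -\frac{1}{8}\,\theta_0(\psi)\bigl(\partial(f)\partial^2(g) + \partial^2(f)\partial(g)\bigr).$$
By the Leibniz rule for $\partial^3$, this equals $D(fg) - fD(g) - D(f)g$.
\end{proof}

\subsection{A normal form for the glueing}\label{parglue}
Let $X = \Spec(A)$ be an affine Poisson scheme of finite type, and let $Y \lra X$ be a Poisson morphism, with $Y$ smooth, separated and of finite type. We make the following assumptions:
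\begin{enumerate}
\item[(C)] $Y$ is the union of two affine open subsets $Y_0$ and $Y_1$. There are vector fields $\partial$ on $Y$ and $\theta_i$ on $Y_i$, with $[\theta_i, \partial] = 0$, such that the bracket on $Y_i$ is $\theta_i \wedge \partial$. On $Y_{01} = Y_0 \cap Y_1$ we have $\theta_1 = \theta_0 - \theta_0(\varphi)\partial$ for some $\varphi \in \ooo(Y_{01})$ with $\partial(\varphi) = 0$.
\item[(S)] There is a closed subset $Z \subseteq Y$ of codimension at least two, such that $U = Y \setminus Z \lra X$ is an open immersion and $H^1(Y, \ttt_Y) \lra H^1(U, \ttt_U)$ is surjective.
\end{enumerate}
Let $D$ be the differential operator \eqref{eqD} on $Y_{01}$. For a quasi-coherent sheaf $\eee$ on $Y$, we identify $H^1(Y, \eee)$ with the quotient of $\eee(Y_{01})$ by the images of $\eee(Y_0)$ and $\eee(Y_1)$.

\begin{proposition}\label{propglue}
Assume (C) and (S), and let $\bar{A}$ be a second order quantization of $A$. There is a class $\kappa \in H^1(Y, \ttt_Y)$ with the following property. For every representative $\mu \in \ttt_Y(Y_{01})$ of $\kappa$, there are a vector field $\nu \in \ttt_Y(Y_{01})$ and $k[\hbar]$-linear maps
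$$\sigma_i\colon \bar{A} \lra \ooo(Y_i)[\hbar], \qquad i = 0,1,$$
which reduce modulo $\hbar$ to the pullback maps $A \lra \ooo(Y_i)$, and which on $Y_{01}$ satisfy
\begin{equation}\label{eqglue}
\sigma_1 = \exp\bigl(\hbar\mu + \hbar^2(D + \nu)\bigr)\,\sigma_0.
\end{equation}
\end{proposition}

\begin{proof}
For $i = 0,1$, cover $U \cap Y_i$ by finitely many principal open subsets of $X$. Together they form an affine cover $(V_{\alpha})_{\alpha}$ of $U$, in which every index $\alpha$ has a type $i(\alpha) \in \{0,1\}$. Put $\epsilon_{\alpha\beta} = i(\beta) - i(\alpha)$. If $\epsilon_{\alpha\beta} \neq 0$, then $V_{\alpha\beta} = V_{\alpha} \cap V_{\beta}$ lies in $Y_{01}$.

We call a $k[\hbar]$-linear isomorphism $\tau_{\alpha}\colon \bar{A}(V_{\alpha}) \lra \ooo(V_{\alpha})[\hbar]$ \emph{normal} if it is the identity modulo $\hbar$ and transforms the product into
\begin{equation}\label{eqnormal}
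fg + \frac{\hbar}{2}\{f,g\} + \hbar^2\bigl(M_{\theta_{i(\alpha)}}(f,g) + b_{\alpha}(f,g)\bigr)
\end{equation}
for an antisymmetric biderivation $b_{\alpha}$. Normal isomorphisms exist. Indeed, by flatness we can write the product as $fg + \hbar m_1(f,g) + \hbar^2 m_2(f,g)$. The cocycle $m_1 - \frac{1}{2}\{-,-\}$ is symmetric, hence a coboundary, and we may assume it to be zero. Then $m_2 - M_{\theta_{i(\alpha)}}$ is a cocycle, and after a change of order $\hbar^2$ it is an antisymmetric biderivation.

If $\tau_{\alpha}$ is normal and $\xi$, $\xi'$ are vector fields on $V_{\alpha}$, then $\exp(\hbar\xi + \hbar^2\xi')\tau_{\alpha}$ is normal too. This is because the exponential is an automorphism of the commutative product, so it only changes $b_{\alpha}$, by half the Lie derivative of the bracket along $\xi$.

The product \eqref{eqnormal} is bidifferential, so it is defined on $\ooo(V_{\alpha\beta})[\hbar]$, and $\tau_{\alpha}$ extends to $V_{\alpha\beta}$ by the universal property of localization. Write
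$$\tau_{\beta}\tau_{\alpha}^{-1} = 1 + \hbar\mu_{\alpha\beta} + \hbar^2 T_{\alpha\beta}.$$
This map is multiplicative for the two products \eqref{eqnormal}. In order $\hbar$, this says that $\mu_{\alpha\beta}$ is a vector field. In order $\hbar^2$, the terms which involve the bracket, $b_{\alpha}$ or $b_{\beta}$ add up to an antisymmetric expression in $f$ and $g$. The symmetric part of the equation reads
$$T_{\alpha\beta}(fg) - fT_{\alpha\beta}(g) - T_{\alpha\beta}(f)g = \mu_{\alpha\beta}(f)\mu_{\alpha\beta}(g) + (M_{\theta_{i(\beta)}} - M_{\theta_{i(\alpha)}})(f,g).$$
By Lemma \ref{lemshear}, $\nu_{\alpha\beta} = T_{\alpha\beta} - \frac{1}{2}\mu_{\alpha\beta}^2 - \epsilon_{\alpha\beta}D$ is a vector field, and
\begin{equation}\label{eqtrans}
\tau_{\beta}\tau_{\alpha}^{-1} = \exp\bigl(\hbar\mu_{\alpha\beta} + \hbar^2(\epsilon_{\alpha\beta}D + \nu_{\alpha\beta})\bigr).
\end{equation}

The $\mu_{\alpha\beta}$ form a \v{C}ech cocycle on $U$. By (S), its class is the restriction of some $\kappa \in H^1(Y, \ttt_Y)$. If $\mu$ represents $\kappa$, then $(\mu_{\alpha\beta})$ is cohomologous to $(\epsilon_{\alpha\beta}\mu)$. After composing the $\tau_{\alpha}$ with suitable $\exp(\hbar\xi_{\alpha})$, we may thus assume $\mu_{\alpha\beta} = \epsilon_{\alpha\beta}\mu$.

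The $\mu_{\alpha\beta}$ now commute on triple intersections. Hence the exponents in \eqref{eqtrans} satisfy the additive cocycle condition, and $(\nu_{\alpha\beta})$ is a \v{C}ech cocycle. Using (S) again, and composing the $\tau_{\alpha}$ with suitable $\exp(\hbar^2\xi'_{\alpha})$, we may assume $\nu_{\alpha\beta} = \epsilon_{\alpha\beta}\nu$ with $\nu \in \ttt_Y(Y_{01})$.

In particular, $\tau_{\alpha}$ and $\tau_{\beta}$ agree on $V_{\alpha\beta}$ if $\alpha$ and $\beta$ have the same type. For $\bar{f} \in \bar{A}$, the elements $\tau_{\alpha}(\bar{f})$ of type $i$ therefore glue to an element $\sigma_i(\bar{f})$ of $\ooo(U \cap Y_i)[\hbar]$. As $Z$ has codimension at least two, we have $\ooo(U \cap Y_i) = \ooo(Y_i)$. Finally, \eqref{eqglue} follows from \eqref{eqtrans}.
\end{proof}

\section{The threefold}\label{parthreefold}

In this section we construct $X$. We fix a cocycle $\varphi$ on the cone over a Fermat curve in \S \ref{parcocycle}, use it to glue a smooth Poisson threefold $Y$ in \S \ref{parY}, and contract a curve in $Y$ in \S \ref{parcontract}.

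\subsection{A cocycle on the Fermat cone}\label{parcocycle}
Consider the graded ring
$$R = k[s,t,u]/(s^{25} + t^{25} + u^{25}),$$
with $s$, $t$, $u$ of degree one. The curve $C = \mathrm{Proj}(R)$ is covered by the affine open subsets $C_0 = \{s \neq 0\}$ and $C_1 = \{t \neq 0\}$. The localization $R_{st}$ has the basis $s^it^ju^l$ with $i, j \in \mathbb{Z}$ and $0 \leq l \leq 24$. We say that an element of $R_{st}$ has \emph{order at least $m$} if all its homogeneous components have degree at least $m$. Let $\theta$ be the Euler derivation of $R_{st}$, which multiplies a homogeneous element by its degree.

The graded $R$-module
$$H = R_{st}/(R_s + R_t)$$
has a basis consisting of the monomials with $i, j \leq -1$. We record two consequences.
\begin{enumerate}
\item[(H1)] $H_m = 0$ for $m \geq 23$.
\item[(H2)] The elements of $H$ killed by $s$, $t$ and $u$ are the multiples of $s^{-1}t^{-1}u^{24}$, which has degree $22$.
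\end{enumerate}
Let $\res\colon R_{st} \lra k$ be the coefficient of $s^{-1}t^{-1}u^{24}$. It vanishes on $R_s$, on $R_t$, and on elements of order at least $23$.

We put
\begin{equation}\label{eqphi}
\varphi = u^{24}\bigl(s^{-1}t^{-9} + s^{-4}t^{-5} + s^{-7}t^{-1}\bigr), \qquad a = s^3 - t^4.
\end{equation}
The three terms of $\varphi$ have degrees $14$, $15$ and $16$.

\begin{lemma}\label{lemphi}
\begin{enumerate}
\item We have $a\varphi = p - q$, where $p = s^2t^{-9}u^{24} \in R_t$ has degree $17$ and $q = s^{-7}t^3u^{24} \in R_s$ has degree $20$.
\item We have $\res(a^2\theta^2(\varphi)) = 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), four of the six terms of the product cancel. For (2), since $a^2 = t^8 - 2s^3t^4 + s^6$, the coefficient is $14^2 - 2 \cdot 15^2 + 16^2 = 2$.
\end{proof}

\subsection{A bundle of Poisson planes}\label{parY}
Let $z$ be a new variable. We define affine schemes $Y_0$, $Y_1$ and $Y_{01}$ by the following subrings of $R_{st}[z]$:
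\begin{gather*}
\ooo(Y_0) = \bigoplus_{0 \leq j \leq m} (R_s)_m\, z^j, \qquad \ooo(Y_1) = \bigoplus_{0 \leq j \leq m} (R_t)_m\, (z + \varphi)^j,\\
\ooo(Y_{01}) = \bigoplus_{0 \leq j \leq m} (R_{st})_m\, z^j = \bigoplus_{0 \leq j \leq m} (R_{st})_m\, (z + \varphi)^j.
\end{gather*}
Thus $Y_i = C_i \times \A^2$, with fibre coordinates
$$(x_0, y_0) = (s, sz), \qquad (x_1, y_1) = (t, t(z + \varphi)).$$
The scheme $Y_{01}$ is the part of either chart over $C_{01} = C_0 \cap C_1$. On it we have
\begin{equation}\label{eqcoord}
x_1 = \frac{t}{s}\,x_0, \qquad y_1 = \frac{t}{s}\,y_0 + t\varphi,
\end{equation}
where $t\varphi$ is an $\ooo(C_{01})$-linear combination of $x_0^{15}$, $x_0^{16}$ and $x_0^{17}$. Glueing the charts, we obtain a smooth integral threefold $Y$ with an affine morphism $Y \lra C$. The equations $x_i = y_i = 0$ define a section $Z \subseteq Y$. By \eqref{eqcoord}, its normal bundle is $\nnn = \ooo_C(-1)^{\oplus 2}$.

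Put $\partial = \partial/\partial z$. On $Y_i$ this is $x_i\,\partial/\partial y_i$, so it is a vector field on $Y$. Extend $\theta$ to derivations $\theta_0$, $\theta_1$ of $R_{st}[z]$ by $\theta_0(z) = 0$ and $\theta_1(z + \varphi) = 0$. Then $\theta_i$ is a vector field on $Y_i$ which commutes with $\partial$, and $\theta_1 = \theta_0 - \theta(\varphi)\partial$. The brackets $\theta_i \wedge \partial$ therefore define a Poisson structure on $Y$, and condition (C) holds. In coordinates, the bracket is $\ooo_C$-linear and
\begin{equation}\label{eqxy}
\{x_i, y_i\} = x_i^2.
\end{equation}

We use two filtrations. For $m \in \mathbb{Z}$, let $F^m \subseteq \ooo_Y$ be the ideal generated on $Y_i$ by the monomials $x_i^ly_i^j$ with $l + 15j \geq m$. Let $E_m$ be the $\ooo_C$-module spanned by the monomials with $l + 17j \leq m$. Both are independent of the chart by \eqref{eqcoord}. In terms of $z$, the space $F^m(Y_{01})$ is spanned by the elements $cz^j \in \ooo(Y_{01})$ with $c$ homogeneous and $\deg(c) + 14j \geq m$. For $E_m$ the condition is $\deg(c) + 16j \leq m$. The sheaves $\ooo_Y/F^m$ are supported on $Z$. The filtration $E$ is only needed in \S \ref{partwisted}.

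\begin{lemma}\label{lemsplit}
Let $P \in \ooo(Y_{01})$ have degree at most $j$ in $z$, with all coefficients of order at least $23$. Then $P = P_0 + P_1$ for elements $P_i \in \ooo(Y_i)$ of degree at most $j$ in $z$. If $P$ is a section of $F^m$ (resp.\ $E_m$), then $P_0$ and $P_1$ can be chosen to be sections of $F^m$ (resp.\ $E_m$).
\end{lemma}

\begin{proof}
Let $c$ be the coefficient of $z^j$. By (H1), we can write $c = c' + c''$ degree by degree, with $c' \in R_s$ and $c'' \in R_t$. The elements $c'z^j \in \ooo(Y_0)$ and $c''(z + \varphi)^j \in \ooo(Y_1)$ lie in every $F^m$ and $E_m$ which contains $P$. Subtracting them from $P$ lowers the degree in $z$ and preserves the hypothesis. We conclude by induction on $j$.
\end{proof}

\subsection{The contraction}\label{parcontract}
Let $A = \Gamma(Y, \ooo_Y)$, which is a Poisson algebra, and put $X = \Spec(A)$.

\begin{proposition}\label{propcontract}
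The scheme $X$ is a normal integral affine variety of dimension three. The morphism $\rho\colon Y \lra X$ is proper, maps $Z$ to a point $o$, and restricts to an isomorphism $Y \setminus Z \cong X \setminus \{o\}$.
\end{proposition}

\begin{proof}
We have $s, t \in A$. Applying Lemma \ref{lemsplit} to $s^{23}(z + \varphi)^{23} - s^{23}z^{23}$, and likewise for $t$, we obtain elements
\begin{equation}\label{eqg}
g_s = s^{23}z^{23} + \cdots, \qquad g_t = t^{23}z^{23} + \cdots
\end{equation}
of $A$, where the omitted terms have lower degree in $z$. They are sections of $E_{17 \cdot 23}$. On $Y_0$ we have $s = x_0$, and $g_s$ is a monic polynomial in $y_0$ over $\ooo(C_0)[x_0]$. The same holds for $t$ and $g_t$ on $Y_1$. Hence $(s, t, g_s, g_t)$ defines a finite morphism $Y \lra C \times \A^4$, and so a proper morphism $Y \lra \A^4$. Its Stein factorization is $X$. It follows that $A$ is of finite type and that $\rho$ is proper with connected fibres. As $Y$ is normal and integral, so is $X$.

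Let $\Gamma \subseteq Y$ be a complete integral curve. It dominates $C$, since $Y \lra C$ is affine. The functions $s$ and $t$ are constant on $\Gamma$, while $t/s \in \ooo(C_0)$ is not. Hence $s = t = 0$ on $\Gamma$, that is, $\Gamma$ lies in the surface $x_i = 0$. By \eqref{eqcoord}, $sz$ and $tz$ define global functions on this surface, and the same argument shows that they vanish on $\Gamma$. Thus $\Gamma = Z$.

So $Z$ is the only fibre of $\rho$ of positive dimension. Over $X \setminus \{o\}$ the morphism $\rho$ is finite, and it is an isomorphism because $\rho_{\ast}\ooo_Y = \ooo_X$.
\end{proof}

The next lemma will provide condition (S).

\begin{lemma}\label{lemlocal}
We have $H^2_Z(Y, \ttt_Y) = 0$ and $H^2_Z(Y, \ooo_Y) = 0$.
\end{lemma}

\begin{proof}
Let $\eee$ be either sheaf. Since $Z$ is smooth of codimension two, the local cohomology sheaves $\hhh^n_Z(\eee)$ vanish for $n \neq 2$, so $H^2_Z(Y, \eee) = \Gamma(Y, \hhh^2_Z(\eee))$. The sheaf $\hhh^2_Z(\eee)$ has an exhaustive increasing filtration with quotients
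$$\eee|_Z \otimes \det(\nnn) \otimes \Sym^n(\nnn), \qquad n \geq 0.$$
The bundle $\ttt_Y|_Z$ is an extension of $\nnn = \ooo_C(-1)^{\oplus 2}$ by $\ttt_C = \ooo_C(-22)$. Hence all these quotients are extensions of line bundles of negative degree on $C$, and have no global sections.
\end{proof}

\section{The obstruction}\label{parobs}

In this section we prove Theorem \ref{thmmain}. We proceed in the following steps:
\begin{enumerate}
\item In Lemma \ref{lemf}, we construct a function $f \in A$, lying deep in the filtration $F$, for which $D(f)$ has a non-zero cohomology class.
\item In Lemmas \ref{lemmu} and \ref{lemsurj}, we obtain bounds on the first order terms of the glueing and of a lift of $f$.
\item In \S \ref{parproof}, we deduce that the remaining terms of \eqref{eqglue} cannot cancel $D(f)$.
\end{enumerate}

\subsection{A cubic function}
Recall that $D = -\frac{1}{24}\theta^2(\varphi)\partial^3$.

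\begin{lemma}\label{lemf}
There is a function $f \in \Gamma(Y, F^{45})$ such that the class of $D(f)$ in $H^1(Y, \ooo_Y/F^{20})$ is non-zero.
\end{lemma}

\begin{proof}
With $p$ and $q$ as in Lemma \ref{lemphi}, consider
$$az^3 - 3qz^2 \in F^{45}(Y_0), \qquad a(z + \varphi)^3 - 3p(z + \varphi)^2 \in F^{45}(Y_1).$$
Since $a\varphi = p - q$, the second element minus the first equals
$$(3a\varphi^2 - 6p\varphi)\,z + (a\varphi^3 - 3p\varphi^2).$$
Both coefficients have order at least $31$. By Lemma \ref{lemsplit}, we can correct the two elements by sections of $F^{45}$ of degree at most one in $z$, so that they agree on $Y_{01}$. We obtain $f \in \Gamma(Y, F^{45})$ of degree three in $z$, with leading coefficient $a$. Hence
$$D(f) = -\frac{1}{4}\,a\,\theta^2(\varphi).$$

Define a linear form
$$\ell\colon \ooo(Y_{01}) \lra k, \qquad \sum_j c_jz^j \longmapsto \res(ac_0 + qc_1).$$
It vanishes on $\ooo(Y_0)$, because $a, q \in R_s$. To see that it vanishes on $\ooo(Y_1)$, let $c \in (R_t)_m$ with $m \geq j$, and consider $c(z + \varphi)^j$. For $j = 0$, the value of $\ell$ is $\res(ac) = 0$. For $j = 1$, it is
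$$\res(c(a\varphi + q)) = \res(cp) = 0.$$
For $j \geq 2$, it is $\res(ac\varphi^j + jqc\varphi^{j-1})$, which is zero since the argument has order at least $23$. Finally, $\ell$ vanishes on $F^{20}(Y_{01})$. Indeed, for an element of this space $c_0$ has order at least $20$ and $c_1$ has order at least $6$, so $ac_0 + qc_1$ has order at least $23$.

Thus $\ell$ is defined on $H^1(Y, \ooo_Y/F^{20})$. By Lemma \ref{lemphi} (2), we have $\ell(D(f)) = -\frac{1}{2}$.
\end{proof}

\subsection{First order terms}
Let $\sss \subseteq \ttt_Y$ be the coherent subsheaf of vector fields $\xi$ with $\xi(F^{15}) \subseteq F^7$. On $Y_i$ we have $F^{15} = (y_i, x_i^{15})$ and $F^7 = (y_i, x_i^7)$, so the condition says that $\xi(y_i) \in F^7$. The Leibniz rule gives, for all $m$,
\begin{equation}\label{eqshift}
\ttt_Y(F^m) \subseteq F^{m-15}, \qquad \sss(F^m) \subseteq F^{m-8}.
\end{equation}

\begin{lemma}\label{lemmu}
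There are functions $h_1, \dots, h_N \in \Gamma(Y, F^{23})$ such that the $A$-linear map
$$H^1(Y, \ttt_Y/\sss) \lra H^1(Y, \ooo_Y/F^{15})^{\oplus N}, \qquad \xi \longmapsto (\xi(h_n))_n$$
is injective.
\end{lemma}

\begin{proof}
Let $c_1, \dots, c_N$ be the monomials of degree $9$ in $s$, $t$, $u$. The element $c_n\varphi$ has order at least $23$. By (H1), we can write $c_n\varphi = p_n - q_n$ with $p_n \in R_t$ and $q_n \in R_s$ of order at least $23$. Put
$$h_n = c_nz - q_n = c_n(z + \varphi) - p_n \in \Gamma(Y, F^{23}).$$
By \eqref{eqshift}, $\xi \longmapsto \xi(h_n)$ defines a morphism $\ttt_Y/\sss \lra \ooo_Y/F^{15}$.

On $Y_i$, the sheaf $\ttt_Y/\sss$ is free over $\ooo(C_i)$ on the fields $x_i^l\,\partial/\partial y_i = x_i^{l-1}\partial$ with $0 \leq l \leq 6$. Its sections over $Y_0$, $Y_1$ and $Y_{01}$ are therefore uniquely represented by the fields $\psi\partial$, with $\psi$ in $R_s$, $R_t$ and $R_{st}$ respectively, having components in degrees $-1, \dots, 5$. Similarly, the sections of $\ooo_Y/F^{15}$ are represented by the elements of these rings with components in degrees $0, \dots, 14$. Hence
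$$H^1(Y, \ttt_Y/\sss) = \bigoplus_{m = -1}^{5} H_m, \qquad H^1(Y, \ooo_Y/F^{15}) = \bigoplus_{m = 0}^{14} H_m.$$
Since $\partial(h_n) = c_n$, the map in the statement is $\psi \longmapsto (c_n\psi)_n$. By (H2), applied nine times, a non-zero element of $H_m$ with $m \leq 5$ has a non-zero product with some $c_n$.
\end{proof}

\begin{lemma}\label{lemsurj}
The map $A \lra \Gamma(Y, \ooo_Y/F^{28})$ is surjective.
\end{lemma}

\begin{proof}
A section is represented by $P_i \in \ooo(Y_i)$ with $P_1 - P_0 \in F^{28}(Y_{01})$. Omitting the terms which lie in $F^{28}$, we may assume
$$P_0 = b_0 + c_0z, \qquad P_1 = b_1 + c_1(z + \varphi),$$
where $b_0, c_0 \in R_s$, $b_1, c_1 \in R_t$, and $c_0$, $c_1$ only have components of degree less than $14$. The coefficient $c_1 - c_0$ of $z$ in $P_1 - P_0$ has order at least $14$, so it is zero. Hence $P_1 - P_0$ is an element of $R_{st}$ of order at least $28$. By Lemma \ref{lemsplit}, we can change $P_0$ and $P_1$ by sections of $F^{28}$ so that they agree.
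\end{proof}

\subsection{Proof of the main theorem}\label{parproof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Proposition \ref{propcontract}, the variety $X$ has the stated geometric properties. Let $X' = \Spec(A')$ be as in the theorem; the first assertion is the case $X' = X$.

We first carry the preceding lemmas over to $Y' = Y \times_X X'$. We denote the pullbacks of $Y_i$, $Y_{01}$ and $Z$ by primes, and keep the notation $F^m$ for the pulled back ideals. As $Y'$ is \'etale over $Y \times \A^r$, it is smooth, and $\ttt_{Y'}$ is the pullback of $\ttt_Y \oplus \ooo_Y^{\oplus r}$. Let $\sss' \subseteq \ttt_{Y'}$ be the pullback of $\sss \oplus \ooo_Y^{\oplus r}$. Condition (C) holds for $Y'$, and \eqref{eqshift} holds for $\ttt_{Y'}$ and $\sss'$.

Since $A'$ is flat over $A$, the cohomology and the local cohomology of pulled back sheaves are obtained by applying $- \otimes_A A'$. So Lemma \ref{lemlocal} gives $H^2_{Z'}(Y', \ttt_{Y'}) = 0$, whence (S), and Lemmas \ref{lemmu} and \ref{lemsurj} remain true on $Y'$. The class in Lemma \ref{lemf} generates a non-zero $A$-module supported at $o$. As $o$ lies in the image of $X'$, this class remains non-zero on $Y'$.

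Suppose that $\bar{A}'$ is a second order quantization of $A'$. Let $\kappa$ be as in Proposition \ref{propglue}, and choose $\mu$, $\nu$, $\sigma_0$, $\sigma_1$ accordingly. For a lift $\bar{g} \in \bar{A}'$ of $g \in A'$, write
$$\sigma_i(\bar{g}) = g + \hbar g_i^{(1)} + \hbar^2 g_i^{(2)}, \qquad g_i^{(1)}, g_i^{(2)} \in \ooo(Y'_i).$$
Equation \eqref{eqglue} gives
\begin{align}
g_1^{(1)} - g_0^{(1)} &= \mu(g), \label{eqfirst}\\
g_1^{(2)} - g_0^{(2)} &= D(g) + \nu(g) + \tfrac{1}{2}\mu^2(g) + \mu(g_0^{(1)}). \label{eqsecond}
\end{align}

By \eqref{eqfirst}, the class of $\mu(h_n)$ in $H^1(Y', \ooo_{Y'})$ is zero for every $n$. By Lemma \ref{lemmu}, the image of $\kappa$ in $H^1(Y', \ttt_{Y'}/\sss')$ is zero. Hence $\kappa$ has a representative in $\sss'(Y'_{01})$. We apply Proposition \ref{propglue} to this representative, so from now on $\mu \in \sss'(Y'_{01})$.

Let $f$ be the function of Lemma \ref{lemf}, and choose a lift $\bar{f} \in \bar{A}'$. By \eqref{eqshift} we have $\mu(f) \in F^{37}$. By \eqref{eqfirst}, the pair $(f_0^{(1)}, f_1^{(1)})$ therefore defines a global section of $\ooo_{Y'}/F^{28}$. By Lemma \ref{lemsurj}, this section comes from some $e \in A'$. Replacing $\bar{f}$ by $\bar{f} - \hbar\bar{e}$, for a lift $\bar{e}$ of $e$, we may assume $f_0^{(1)} \in F^{28}$. Now \eqref{eqshift} gives
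$$\nu(f) \in F^{30}, \qquad \mu^2(f) \in F^{29}, \qquad \mu(f_0^{(1)}) \in F^{20}.$$
So \eqref{eqsecond} becomes
$$D(f) \equiv f_1^{(2)} - f_0^{(2)} \pmod{F^{20}}.$$
This says that the class of $D(f)$ in $H^1(Y', \ooo_{Y'}/F^{20})$ is zero, which contradicts Lemma \ref{lemf}.
\end{proof}

\begin{remarks}\label{remfinal}
\begin{enumerate}
\item The resolution $Y$ can be quantized to all orders. Replace $R_{st}[z]$ by the Ore extension with relations $cz - zc = \hbar\theta(c)$ for $c \in R_{st}$. The element $z + \varphi$ satisfies the same relations, so the formulas of \S \ref{parY} define compatible quantizations of $Y_0$, $Y_1$ and $Y_{01}$. The obstruction thus only appears when $Z$ is contracted.
\item The form $\ell$ shows that $H^1(Y, \ooo_Y) \neq 0$. This group embeds in $H^1(Y \setminus Z, \ooo_Y) = H^2_o(X, \ooo_X)$. Hence the singularity of $X$ is neither rational nor Cohen-Macaulay.
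\end{enumerate}
\end{remarks}

\section{Twisted and abelian deformations}\label{partwisted}

In this section we pass to a projective example. We compactify $X$ in \S \ref{parcompact}, and in \S \ref{parab} we show that allowing twists does not remove the obstruction.

\subsection{A Poisson compactification}\label{parcompact}

\begin{proposition}\label{propcompact}
There is a normal projective Poisson threefold $\bar{X}$ which contains $X$ as an open Poisson subvariety.
\end{proposition}

\begin{proof}
Consider the Rees algebra $\bigoplus_{m \geq 0} E_mw^m$ on $C$. Over $C_i$ it is the polynomial algebra on $w$, $x_iw$ and $y_iw^{17}$. Its relative Proj $\bar{Y}$ is thus a bundle of weighted projective planes $\PP(1,1,17)$ over $C$. It is normal and proper, and $Y$ is the open subset $w \neq 0$. By \eqref{eqxy} we have $\{E_m, E_n\} \subseteq E_{m+n}$. So the Rees algebra has a Poisson bracket of degree zero, and the Poisson structure of $Y$ extends to $\bar{Y}$.

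Put $M = 17 \cdot 23$. The functions $1$, $s^M$, $t^M$ and the functions $g_s$, $g_t$ from \eqref{eqg} are global sections of $E_M$. They define sections of the line bundle $\ooo_{\bar{Y}}(M)$ without common zero. Indeed, over $C_0$ the first two only vanish simultaneously where $w = x_0w = 0$, and there $g_s$ restricts to $(y_0w^{17})^{23}$. The argument over $C_1$ is the same.

Let $\bar{\rho}\colon \bar{Y} \lra \bar{X}$ be the Stein factorization of the resulting morphism $\bar{Y} \lra \PP^4$. Then $\bar{X}$ is normal and projective, and $\ooo_{\bar{X}} = \bar{\rho}_{\ast}\ooo_{\bar{Y}}$ is a sheaf of Poisson algebras. The preimage in $\bar{Y}$ of the first standard chart of $\PP^4$ is $Y$, so its preimage in $\bar{X}$ is $\Spec(\Gamma(Y, \ooo_Y)) = X$.
\end{proof}

\subsection{Deformations of quasi-coherent sheaves}\label{parab}
Let $\uuu$ be a finite affine open cover of $\bar{X}$ which is closed under intersections. A \emph{twisted deformation} $\bbb$ of $\ooo_{\bar{X}}|_{\uuu}$ over $k[\hbar]/(\hbar^n)$ consists of flat deformations $\bbb(V)$ of the algebras $\ooo(V)$ for $V \in \uuu$, algebra morphisms lifting the restriction maps, and a cocycle of units congruent to $1$ modulo $\hbar$, up to conjugation by which these morphisms compose (see \cite[\S 2.6]{DLL}). For $n \geq 2$, the commutators in the algebras $\bbb(V)$ define, to first order, an antisymmetric biderivation of $\ooo_{\bar{X}}$. We call it the \emph{bracket} of $\bbb$.

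\begin{theorem}\label{thmtwisted}
No twisted deformation of $\ooo_{\bar{X}}|_{\uuu}$ over $k[\hbar]/(\hbar^3)$ has the Poisson bracket of $\bar{X}$ as its bracket.
\end{theorem}

\begin{proof}
Suppose that $\bbb$ is such a deformation. Choose $V \in \uuu$ containing $o$, and a principal open subset $X'$ of $V$ with $o \in X' \subseteq X$. Localizing $\bbb(V)$, we obtain a second order quantization of $\ooo(X')$. This contradicts Theorem \ref{thmmain}.
\end{proof}

Taking quasi-coherent modules gives a bijection, up to equivalence, from twisted deformations of $\ooo_{\bar{X}}|_{\uuu}$ over $k[\hbar]/(\hbar^n)$ to flat abelian deformations of $\Qch(\bar{X})$ in the sense of \cite{lowenvandenbergh}. This is proved by Dinh Van, Liu and Lowen in \cite[\S 5.2]{DLL}, extending \cite[Theorem 3.26]{lowen}. The bijection commutes with reduction modulo powers of $\hbar$. In particular, an abelian deformation has a bracket, and Theorem \ref{thmtwisted} yields:

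\begin{corollary}\label{corab}
No first order abelian deformation of $\Qch(\bar{X})$ whose bracket is the Poisson bracket of $\bar{X}$ extends to a flat abelian deformation over $k[\hbar]/(\hbar^3)$.
\end{corollary}

\begin{remark}
Such first order deformations exist: one takes the product $fg + \frac{\hbar}{2}\{f,g\}$ on every $\ooo(V)$, with the undeformed restriction maps. The others are obtained by adding a commutative first order deformation of $\bar{X}$ and a twist in $H^2(\bar{X}, \ooo_{\bar{X}})$. The corollary says that no choice of these two additional terms makes the deformation extend to second order.
\end{remark}

\end{document}
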